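\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathsf{L}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gr}{\mathbb{G}_{\sL,\sq}}
\newcommand{\La}{\sL_{\mathfrak{a}}}
\newcommand{\Lb}{\sL_{\mathfrak{b}}}
\newcommand{\Lc}{\sL_{\mathfrak{c}}}
\newcommand{\Pa}{\hat{P}_{\mathfrak{a}}}
\newcommand{\Pc}{\hat{P}_{\mathfrak{c}}}
\newcommand{\Pp}{\hat{P}_{+}}
\newcommand{\Pm}{\hat{P}_{-}}
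\newcommand{\gap}{\pmb{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{A short proof of concentration for partially hyperbolic random dynamics on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Moor, Dorsch and Schulz-Baldes proved that a subspace moved by small random perturbations of a positive diagonal matrix becomes almost orthogonal to the weakly expanded directions, even if the noise exceeds the gaps between neighboring diagonal entries. This note gives a short and elementary proof of their theorem, with the same constant. It rests on one drift inequality for an explicit function on the Grassmannian, which the min-max principle reduces to an estimate for a single vector. The proof needs no assumption on the neighboring gaps, admits subspaces of larger dimension, and gives an equilibration time that is logarithmic in the coupling constant.
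\end{abstract}

\section{Overview}

A product of independent random invertible matrices moves the $\sq$-dimensional subspaces of $\mathbb{C}^{\sL}$ and so defines a Markov chain on a Grassmannian. General theory gives conditions under which this chain has exactly one invariant measure, the Furstenberg measure \cite{BL}. This note is about where the chain and its invariant measures put their weight when the matrices are
\begin{equation}\label{def-T}
\cT_n\;=\;e^{\lambda\cP_n}\cR\,,\qquad
\cR\;=\;\operatorname{diag}(\kappa_{\sL},\dots,\kappa_1)\,,\qquad
\kappa_1\geq\dots\geq\kappa_{\sL}>0\,.
\end{equation}
Here $\lambda>0$ is small and the $\cP_n$ are independent copies of a centered random matrix $\cP$ with $\|\cP\|\leq 1$. The difficulty is that the microscopic gaps $1-\kappa_{j+1}^2/\kappa_j^2$ may all be smaller than $\lambda$. The noise can then carry a subspace, one coordinate after another, into the least expanded directions.

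\vspace{.2cm}

For $\sq=1$ and rotationally invariant noise, a closely related model was treated by Dorsch and Schulz-Baldes \cite{DS}. De Moor, Dorsch and Schulz-Baldes \cite{DDS} then showed, for general $\sq$ and under a weak coupling assumption, that the expected weight beyond a macroscopic gap $\gap$ is eventually at most $10\,\gap^{-1}\sq\lambda^2$. Their proof, the only earlier one known to us, proceeds by induction on the dimension. It uses nested subdivisions of the spectrum of $\cR$, a ladder of cones with an analysis of the possible transitions, and quantitative perturbation theory for eigenvalues. The proof below uses none of these. Apart from elementary inequalities, it relies only on the min-max principle and Hoeffding's lemma, both recalled where they are applied. It also gives a stronger statement.

\vspace{.2cm}

The rest of the overview explains the idea (Section~\ref{sec-heuristics}), fixes the notation (Section~\ref{sec-dynamics}), states the result (Section~\ref{sec-main}) and lists the sources of the methods (Section~\ref{sec-sources}).

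\subsection{Heuristics for the dynamics on vectors}\label{sec-heuristics}

Let us locate a unit vector $w$ by a number $b=w^*Dw$, where the diagonal weight $D$ equals $1$ on the strongly expanded directions and $0$ on the weakly expanded ones. If $D$ is a projection, the increase of $b$ under $\cR$ may be as small as the microscopic gap at which $D$ jumps. We let $D$ rise gradually instead, over a spectral interval whose length $h$ is comparable to $\gap$. Then $\cR$ increases $b$ by about $h\sigma^2$ or more, where $\sigma=\|(D-b)w\|$, whatever the microscopic gaps are.

This gain can vanish. However, the first order effect of the noise on $b$ is centered and bounded by $2\lambda\sigma$, with the same $\sigma$. In the average of $e^{-sb}$, the gain therefore compensates the fluctuations for $s$ as large as $h/(4\lambda^2)$. What is left is the second order effect of the noise, which increases $b$ whenever $b$ is small. Hence very small values of $b$ are exponentially unlikely.

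For a subspace, we integrate $e^{-s\,w^*Dw}$ over its unit sphere. The integral is a decreasing function of the eigenvalues of the compression of $D$ to the subspace. The min-max principle thus transfers the estimates for vectors to all dimensions $\sq$ at once.

\subsection{Dynamics and distance on the Grassmannian}\label{sec-dynamics}

The notation follows \cite{DDS}. Let $\Gr$ be the set of orthogonal projections of rank $\sq$ on $\mathbb{C}^{\sL}$. For $Q\in\Gr$, write $Q^\perp=\one-Q$ and let $\Sph(Q)$ be the unit sphere of $\Ran Q$. For an invertible matrix $\cT$, let $\cT\cdot Q$ be the projection onto $\cT\Ran Q$, and set $\cT\circ v=\cT v/\|\cT v\|$. The Markov chain is
$$
Q_n\;=\;\cT_n\cdot Q_{n-1}\,,\qquad Q_0\in\Gr\,.
$$
Fix positive integers with $\La+\Lb+\Lc=\sL$ and $\sq\leq\Lc$. Let $\Pa$ project onto the first $\La$ coordinates, which carry the smallest entries of $\cR$, and let $\Pc$ project onto the last $\Lc$ coordinates, which carry the largest ones. The quantity to be bounded is
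$$
\sd(Q)\;=\;\tr(\Pa Q\Pa)\;\in\;[0,\sq]\,.
$$
If the columns of $S\in\mathbb{C}^{\sL\times\sq}$ span $\Ran Q$, then $Q=S(S^*S)^{-1}S^*$. Consequently, for $c>0$,
\begin{equation}\label{ineq-basis}
S^*S\;\geq\;c\,\one\qquad\Longrightarrow\qquad \sd(Q)\;\leq\;c^{-1}\tr(S^*\Pa S)\,.
\end{equation}
Such a matrix $S$ is called a frame for $Q$ if $S^*S=\one$.

\subsection{Main result}\label{sec-main}

The first two hypotheses are those of \cite{DDS}. The third replaces the remaining three hypotheses of that work.

\begin{hyp}[Macroscopic gap]\label{hyp-R}
$\gap:=1-\kappa_{\Lb+\Lc}^2/\kappa_{\Lc}^2>0$.
\end{hyp}

\begin{hyp}[Coupling]\label{hyp-P}
One has $\EE\,\cP=0$, $\|\cP\|\leq 1$ and
$$
\beta\;:=\;\inf\Big\{\EE\,\|(\Pc-W)\cP v\|^2\;:\;\|v\|=1\,,\;\;\Pc v=0\,,\;\;W\in\mathbb{G}_{\sL,\sq-1}\,,\;\;W\leq\Pc\Big\}\;>\;0\,.
$$
\end{hyp}

\begin{hyp}[Smallness]\label{hyp-lambda}
$0<\lambda<2^{-13}$ and $\sq\,\lambda^2\log(1/\lambda)\leq 2^{-30}\beta^2\gap^3$.
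\end{hyp}

Note that $\beta\leq 1$ and $\gap\leq 1$.

\begin{theo}\label{theo-main}
Assume {\rm Hypotheses~\ref{hyp-R}} to {\rm\ref{hyp-lambda}} and put $T_*=2^{21}\beta^{-1}\gap^{-3}\sq\log(1/\lambda)$. Then
\begin{equation}\label{ineq-main}
\EE\,\sd(Q_T)\;\leq\;10\,\gap^{-1}\sq\,\lambda^2
\end{equation}
for every $Q_0\in\Gr$ and every integer $T\geq T_*$.
\end{theo}

The main theorem of \cite{DDS} (Theorem~6 in the arXiv version) is contained in the following corollary, whose assumptions are a subset of those made there.

\begin{coro}\label{coro-DDS}
Assume {\rm Hypotheses~\ref{hyp-R}} and {\rm\ref{hyp-P}}. Let $0<\lambda<2^{-13}$ and $\vartheta=\log(2^{-54/5}\lambda^{-1})$, and suppose that $\sq\leq 2^{-36/5}\beta^{1/5}\gap^{3/5}\vartheta^{-1/5}\lambda^{-1/5}$. Then \eqref{ineq-main} holds for every $Q_0\in\Gr$ and every integer $T\geq T_0:=4\beta^{-1}\sq^2\vartheta\lambda^{-2}$.
\end{coro}

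\noindent\textbf{Proof.} Since $\vartheta\geq 1$, one has $\log(1/\lambda)\leq\vartheta+8\leq 9\vartheta$. The assumption on $\sq$ reads $\sq^5\vartheta\lambda\leq 2^{-36}\beta\gap^3$ and in particular gives $\lambda\leq\beta$. Thus $\sq\lambda^2\log(1/\lambda)\leq 9\cdot 2^{-36}\beta^2\gap^3$, and Hypothesis~\ref{hyp-lambda} holds. It yields $T_*\leq 2^{-9}\beta\lambda^{-2}\leq T_0$.
\hfill$\square$

\begin{rem}{\rm
In \cite{DDS} it is also assumed that $\vartheta\lambda\leq 2^{-17}\beta^{8/3}\gap^{-1/3}$ and that the microscopic gaps in the middle block are smaller than $16\lambda$. The authors expected that the latter condition and the factor $\sq^2$ in $T_0$ are due to their method. Theorem~\ref{theo-main} confirms both expectations. For fixed $\beta$ and $\gap$, it also extends the range of $\sq$ from order $\lambda^{-1/5}$ to order $\lambda^{-2}$, up to logarithms.
\hfill$\diamond$}
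\end{rem}

\begin{rem}{\rm
Integrating \eqref{ineq-main} over $Q_0$ shows that $\int\sd\,d\mu\leq 10\,\gap^{-1}\sq\lambda^2$ for every invariant probability measure $\mu$ of the chain.
\hfill$\diamond$}
\end{rem}

\subsection{Sources of the methods and limitations}\label{sec-sources}

The concluding recursion, which balances contraction on a likely event against an average increase of order $\lambda^2$, follows \cite{DS,DDS}. The choice of a subprojection of $\Pc$ in the proof of Lemma~\ref{lemma-coupling} is also taken from \cite{DDS}. The recursion for a ratio of components in the proof of Lemma~\ref{lemma-contraction} is a version of the one used by Hardt and Price for the noisy power method \cite[Lemma~2.3]{HP}. It is run here with two separate spectral thresholds, as is usual in gap-free estimates such as \cite{AL}.

Three further ideas are classical. Drift inequalities are a standard tool for Markov chains \cite{MT} and for random walks driven by matrices \cite{EM}. Absorbing a perturbation into the squared residual gained by a Rayleigh quotient is familiar from backward uniqueness for parabolic equations \cite{BT}. Extending Rayleigh quotient estimates from vectors to subspaces is common in the analysis of subspace iteration, see \cite[Chapter~2]{Kny}. The contribution of this note is the function $V$ in \eqref{def-V}, built from the weight \eqref{def-D}, and its drift inequality.

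No attempt is made to optimize the constants or the powers of $\gap$, and we do not know whether the factor $\sq$ in $T_*$ is needed.

\section{Outline of the proof}\label{sec-outline}

This section states the intermediate results and deduces Theorem~\ref{theo-main} from them. They are all proved in Section~\ref{sec-proofs}. Hypotheses~\ref{hyp-R} to~\ref{hyp-lambda} are assumed from now on.

\subsection{The parameters}

Multiplying $\cR$ by a positive number does not change the dynamics, so let $\kappa_{\Lc}=1$. Put
$$
h=\frac{\gap}{8}\,,\qquad
s=\frac{h}{4\lambda^2}\,,\qquad
\eps=2^{9}\lambda\sqrt{\gap^{-3}\sq\log(1/\lambda)}\,,\qquad
N=\Big\lceil\frac{2\eps^2}{\beta\lambda^2}\Big\rceil\,.
$$
Then $\cR^2\geq 1$ on $\Ran\Pc$ and $\cR^2\leq 1-8h$ on $\Ran\Pa$. Hypothesis~\ref{hyp-lambda} and $\log(1/\lambda)\geq 8$ give
\begin{equation}\label{ineq-par-1}
\eps\;\leq\;2^{-6}\beta\,,\qquad\qquad
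\lambda\;\leq\;2^{-6}h^{3/2}\eps\;\leq\;2^{-10}\eps\,.
\end{equation}
Moreover, $T_*=8\eps^2/(\beta\lambda^2)$ and $Nh\geq s\eps^2=2^7h^{-2}\sq\log(1/\lambda)$, so that
\begin{equation}\label{ineq-par-2}
3N\;\leq\;T_*\;\leq\;\lambda^{-2}\,,\qquad\qquad
e^{-Nh/4}\;\leq\;e^{-s\eps^2/4}\;\leq\;\lambda^{8\sq}\,.
\end{equation}

\subsection{The effect of the perturbation}

The perturbed subspace is a graph over the unperturbed one.

\begin{lemma}\label{lemma-graph}
Let $Q\in\Gr$. There is a matrix $Z=Q^\perp ZQ$, depending continuously on $\cP$, such that
\begin{equation}\label{ineq-graph}
e^{\lambda\cP}\cdot Q=(\one+Z)\cdot Q\,,\qquad
\|Z-\lambda Q^\perp\cP Q\|\leq 2\lambda^2\,,\qquad
\|Z\|^2\leq 2\lambda^2\,.
\end{equation}
Furthermore,
\begin{equation}\label{ineq-noise}
\EE\,\sd(e^{\lambda\cP}\cdot Q)\;\leq\;\sd(Q)+6\,\sq\lambda^2\,.
\end{equation}
\end{lemma}

The definition of $\beta$ enters only through the next estimate.

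\begin{lemma}\label{lemma-coupling}
If $Q\in\Gr$, $w\in\Sph(Q)$ and $\|\Pc w\|\leq\eps$, then $\EE\,\|\Pc Q^\perp\cP w\|^2\geq\beta-5\eps$.
\end{lemma}

\subsection{The drift inequality}

Define the diagonal weight
\begin{equation}\label{def-D}
D\;=\;f(\cR^2)\,,\qquad\qquad
f(x)\;=\;\begin{cases}
0\,, & x\leq 1-h\,,\\
h^{-1}\big(1-(1-h)x^{-1}\big)\,, & 1-h\leq x\leq 1\,,\\
1\,, & x\geq 1\,.
\end{cases}
\end{equation}
It satisfies $\Pc\leq D\leq\Pp$, where $\Pp$ is the spectral projection of $\cR^2$ for $[1-h,\infty)$. The function $f$ is chosen so that $\cR$ produces the gain described in Section~\ref{sec-heuristics}.

\begin{lemma}\label{lemma-gain}
Let $v$ be a unit vector, $w=\cR\circ v$ and $b=w^*Dw$. Then $v^*Dv\leq b-h\,\|(D-b)w\|^2$.
\end{lemma}

For a self-adjoint matrix $H$ and $Q\in\Gr$, set
\begin{equation}\label{def-V}
I(H,Q)\;=\;\int_{\Sph(Q)}e^{-s\,w^*Hw}\,dw\,,\qquad\qquad V(Q)\;=\;I(D,Q)\;\in\;(0,1]\,,
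\end{equation}
where $dw$ is the uniform probability measure. The next lemma is the passage from vectors to subspaces. No Jacobian appears in it.

\begin{lemma}\label{lemma-minmax}
Let $Q\in\Gr$, let $H,H'$ be self-adjoint and let $\cT$ be invertible. If $v^*Hv\leq(\cT\circ v)^*H'(\cT\circ v)$ for all $v\in\Sph(Q)$, then $I(H',\cT\cdot Q)\leq I(H,Q)$.
\end{lemma}

These four lemmas combine to give the central estimate.

\begin{proposi}\label{prop-drift}
For every $Q_0\in\Gr$,
$$
\EE\,V(Q_1)\;\leq\;e^{-\beta h/16}\,V(Q_0)+e^{-s\eps^2/2}\,.
$$
\end{proposi}

By iteration and Markov's inequality, the chain is soon very likely to lie in the set
$$
\mathfrak{G}\;=\;\big\{Q\in\Gr\;:\;\|\Pp v\|\geq\eps/4\;\text{ for all }v\in\Sph(Q)\big\}\,.
$$

\begin{coro}\label{coro-escape}
For every $Q_0\in\Gr$ and $n\geq N$, one has $\PP(Q_n\notin\mathfrak{G})\leq\lambda^6$.
\end{coro}

\subsection{The contraction estimate}

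On $\mathfrak{G}$, the component $\Pp v$ is much larger than a single perturbation. It is therefore amplified as in the ordinary power method, for every realization of the noise.

\begin{lemma}\label{lemma-contraction}
If $n\geq N$ and $Q_{n-N},\dots,Q_n\in\mathfrak{G}$, then $\sd(\cR\cdot Q_n)\leq(1-5h)\,\sd(Q_n)$.
\end{lemma}

\subsection{Proof of the main result}

\noindent\textbf{Proof of Theorem~\ref{theo-main}.}
Let $n\geq 2N$. By Corollary~\ref{coro-escape} and \eqref{ineq-par-2}, the assumption of Lemma~\ref{lemma-contraction} fails with probability at most $(N+1)\lambda^6\leq\lambda^4$. In that case one still has $\sd(\cR\cdot Q_n)\leq\sq$. Since $\cP_{n+1}$ is independent of $Q_n$, the bound \eqref{ineq-noise} gives
$$
\EE\,\sd(Q_{n+1})\;\leq\;\EE\,\sd(\cR\cdot Q_n)+6\,\sq\lambda^2\;\leq\;(1-5h)\,\EE\,\sd(Q_n)+(6+\lambda^2)\,\sq\lambda^2\,.
$$
For $T\geq T_*\geq 3N$, iterate this over $n=T-N,\dots,T-1$ and use \eqref{ineq-par-2}:
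$$
\EE\,\sd(Q_T)\;\leq\;\sq\,e^{-5hN}+\frac{6+\lambda^2}{5h}\,\sq\lambda^2\;\leq\;\sq\lambda^8+9.7\,\gap^{-1}\sq\lambda^2\;\leq\;10\,\gap^{-1}\sq\lambda^2\,.
$$
This is \eqref{ineq-main}.
\hfill$\square$

\section{Proofs}\label{sec-proofs}

\noindent\textbf{Proof of Lemma~\ref{lemma-graph}.}
Let $E=e^{\lambda\cP}-\one$ and $\ell=e^\lambda-1$, so that $\|E\|\leq\ell$ and $\|E-\lambda\cP\|\leq\ell-\lambda$. The matrix $\one+QEQ$ is invertible and commutes with $Q$. Put $Z=Q^\perp EQ(\one+QEQ)^{-1}$. Then $e^{\lambda\cP}Q=(\one+Z)Q(\one+QEQ)$ and
$$
\|Z-\lambda Q^\perp\cP Q\|\;\leq\;\ell-\lambda+\frac{\ell^2}{1-\ell}\;\leq\;2\lambda^2\,.
$$
This implies \eqref{ineq-graph}, and also $\|\EE Z\|\leq 2\lambda^2$ because $\cP$ is centered. Now let $\Phi$ be a frame for $Q$ and $S=(\one+Z)\Phi$. Then $S^*S=\one+\Phi^*Z^*Z\Phi\geq\one$. By \eqref{ineq-basis},
$$
\EE\,\sd(e^{\lambda\cP}\cdot Q)\;\leq\;\EE\tr(S^*\Pa S)\;\leq\;\sd(Q)+2\sq\,\|\EE Z\|+\sq\,\EE\|Z\|^2\,,
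$$
and \eqref{ineq-noise} follows.
\hfill$\square$

\vspace{.3cm}

\noindent\textbf{Proof of Lemma~\ref{lemma-coupling}.}
The matrix $\Pc(Q-ww^*)$ has rank at most $\sq-1$. Choose $W\in\mathbb{G}_{\sL,\sq-1}$ with $W\leq\Pc$ whose range contains the range of this matrix, and put $\Pi=\Pc-W$. Then $\Pi(Q-ww^*)=0$, so $\|\Pi Q\|=\|\Pi w\|\leq\eps$. Hence
$$
\|\Pc Q^\perp\cP w\|\;\geq\;\|\Pi Q^\perp\cP w\|\;\geq\;\|\Pi\cP w\|-\eps\;\geq\;\|\Pi\cP\Pc^\perp w\|-2\eps\,.
$$
All these norms lie in $[0,1]$, and therefore $\|\Pc Q^\perp\cP w\|^2\geq\|\Pi\cP\Pc^\perp w\|^2-4\eps$. By Hypothesis~\ref{hyp-P}, the expectation of the right side is at least $\beta(1-\eps^2)-4\eps\geq\beta-5\eps$.
\hfill$\square$

\vspace{.3cm}

\noindent\textbf{Proof of Lemma~\ref{lemma-gain}.}
Put $\sigma^2=\|(D-b)w\|^2=w^*D^2w-b^2$ and $t=b-h\sigma^2$. As $\sigma^2\leq b\leq 1$, one has $t\in[0,1]$. The following inequality between diagonal matrices holds:
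$$
(1-h)\,\cR^{-2}(D-t)\;\leq\;(\one-hD)(D-t)\,.
$$
Indeed, at entries with $1-h\leq\kappa_j^2\leq 1$ it is an equality by \eqref{def-D}. For $\kappa_j^2>1$ it amounts to $\kappa_j^{-2}(1-t)\leq 1-t$, and for $\kappa_j^2<1-h$ to $t\leq(1-h)\kappa_j^{-2}\,t$. Evaluating it on $w$ gives
$$
(1-h)\,(\cR^{-1}w)^*(D-t)(\cR^{-1}w)\;\leq\;(1-hb)(b-t)-h\sigma^2\;=\;-h^2b\,\sigma^2\;\leq\;0\,.
$$
Since $v$ is a multiple of $\cR^{-1}w$, this shows $v^*Dv\leq t$.
\hfill$\square$

\vspace{.3cm}

\noindent\textbf{Proof of Lemma~\ref{lemma-minmax}.}
Let $\mu_1\leq\dots\leq\mu_{\sq}$ be the eigenvalues of the compression of $H$ to $\Ran Q$. Define $\mu'_j$ in the same way from $H'$ and $\cT\cdot Q$. The min-max principle \cite[Section~III.1]{Bha} states that
$$
\mu_j\;=\;\min_{F\subset\Ran Q,\;\dim F=j}\;\;\max_{v\in F,\;\|v\|=1}v^*Hv\,.
$$
The $j$-dimensional subspaces of $\Ran(\cT\cdot Q)$ are exactly the images $\cT F$, so the assumption gives $\mu_j\leq\mu_j'$ for all $j$. In an orthonormal eigenbasis, $I(H,Q)$ is the average of $\exp(-s\sum_j\mu_j|x_j|^2)$ over the unit vectors $x\in\mathbb{C}^{\sq}$. The same formula with $\mu_j'$ gives $I(H',\cT\cdot Q)$, and the claim follows.
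\hfill$\square$

\vspace{.3cm}

\noindent\textbf{Proof of Proposition~\ref{prop-drift}.}
Let $Q=\cR\cdot Q_0$, and let $Z$ be given by Lemma~\ref{lemma-graph} with $\cP=\cP_1$, so that $Q_1=(\one+Z)\cdot Q$. For $w\in\Sph(Q)$, put
$$
b=w^*Dw\,,\qquad g=\|Q^\perp Dw\|\,,\qquad a=(1-2\lambda^2)\,\|D^{1/2}(w+Zw)\|^2\,.
$$
Of these three functions of $w$, only $a$ is random.

\vspace{.2cm}

\noindent\underline{\textit{Step 1.}} \textit{Reduction to one vector.}
As $Q^\perp w=0$, one has $g\leq\|(D-b)w\|$. By Lemma~\ref{lemma-gain}, one may thus apply Lemma~\ref{lemma-minmax} to $Q_0$ with $\cT=\cR$, $H=D$ and $H'=D-hDQ^\perp D$. Next, $\|w+Zw\|^2=1+\|Zw\|^2\leq(1-2\lambda^2)^{-1}$. Hence Lemma~\ref{lemma-minmax} also applies to $Q$ with $\cT=\one+Z$, $H=(1-2\lambda^2)\,\cT^*D\cT$ and $H'=D$. The two conclusions are
$$
\int_{\Sph(Q)}e^{-s(b-hg^2)}\,dw\;\leq\;V(Q_0)\,,\qquad\qquad V(Q_1)\;\leq\;\int_{\Sph(Q)}e^{-sa}\,dw\,.
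$$
By Fubini's theorem, it remains to show for each fixed $w\in\Sph(Q)$ that
\begin{equation}\label{ineq-scalar}
\EE\,e^{-sa}\;\leq\;e^{-\beta h/16}\,e^{-s(b-hg^2)}+e^{-s\eps^2/2}\,.
\end{equation}

\noindent\underline{\textit{Step 2.}} \textit{Proof of \eqref{ineq-scalar}.}
If $b>\eps^2$, then $a\geq(1-2\lambda^2)(\eps-2\lambda)^2\geq\eps^2/2$ by \eqref{ineq-par-1}, and \eqref{ineq-scalar} holds.

Now let $b\leq\eps^2$, so that $\|\Pc w\|\leq\|D^{1/2}w\|\leq\eps$. The factor $1-2\lambda^2$ lowers $a$ by at most $2\lambda^2(\eps+2\lambda)^2$. By \eqref{ineq-graph}, the remainder $Zw-\lambda Q^\perp\cP w$ lowers it by at most $4\lambda^2(\eps+\lambda)$. By \eqref{ineq-par-1}, these two errors add up to at most $5\eps\lambda^2$. Since $D\geq\Pc$, it follows that
$$
a\;\geq\;\|D^{1/2}(w+\lambda Q^\perp\cP w)\|^2-5\eps\lambda^2\;\geq\;b+X+Y-5\eps\lambda^2\,,
$$
where
$$
X\;=\;2\lambda\operatorname{Re}\big(w^*DQ^\perp\cP w\big)\,,\qquad\qquad Y\;=\;\lambda^2\,\|\Pc Q^\perp\cP w\|^2\,.
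$$
Hoeffding's lemma \cite{Hoe} states that $\EE\,e^{\xi}\leq e^{c^2/2}$ for a centered real random variable with $|\xi|\leq c$. As $X$ is centered and $|X|\leq 2\lambda g$,
$$
\EE\,e^{-2sX}\;\leq\;e^{8s^2\lambda^2g^2}\;=\;e^{2shg^2}\,.
$$
Next, $0\leq 2sY\leq 1$, and $e^{-u}\leq 1-u/2$ for $u\in[0,1]$. Together with Lemma~\ref{lemma-coupling}, this gives
$$
\EE\,e^{-2sY}\;\leq\;1-s\,\EE Y\;\leq\;e^{-s\lambda^2(\beta-5\eps)}\,.
$$
The Cauchy-Schwarz inequality now yields
$$
\EE\,e^{-sa}\;\leq\;e^{-s(b-hg^2)}\,e^{-s\lambda^2(\beta-15\eps)/2}\,.
$$
Because $s\lambda^2=h/4$ and $15\eps\leq\beta/2$, this proves \eqref{ineq-scalar}.
\hfill$\square$

\vspace{.3cm}

\noindent\textbf{Proof of Corollary~\ref{coro-escape}.}
Iterate Proposition~\ref{prop-drift} using the Markov property. Since $V\leq 1$ and $n\beta h/16\geq s\eps^2/2$ for $n\geq N$, one obtains
$$
\EE\,V(Q_n)\;\leq\;e^{-n\beta h/16}+\frac{e^{-s\eps^2/2}}{1-e^{-\beta h/16}}\;\leq\;\Big(1+\frac{32}{\beta h}\Big)e^{-s\eps^2/2}\;\leq\;\lambda^{-1}e^{-s\eps^2/2}\,,
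$$
where the last step uses \eqref{ineq-par-1}. If $Q\notin\mathfrak{G}$, some $v\in\Sph(Q)$ has $\|D^{1/2}v\|\leq\|\Pp v\|<\eps/4$. Every $w\in\Sph(Q)$ with $|v^*w|^2\geq 1-\lambda^2$ then satisfies $\|D^{1/2}w\|\leq\eps/4+\lambda\leq\eps/2$. These $w$ form a set of measure $\lambda^{2\sq-2}$, because the squared moduli of the coordinates of a uniform unit vector in $\mathbb{C}^{\sq}$ are uniformly distributed on the simplex. Thus $V(Q)\geq\lambda^{2\sq-2}e^{-s\eps^2/4}$ outside $\mathfrak{G}$. Markov's inequality and \eqref{ineq-par-2} give $\PP(Q_n\notin\mathfrak{G})\leq\lambda^{1-2\sq}e^{-s\eps^2/4}\leq\lambda^6$.
\hfill$\square$

\vspace{.3cm}

\noindent\textbf{Proof of Lemma~\ref{lemma-contraction}.}
After a shift of time, $n=N$. Let $\Pm$ be the spectral projection of $\cR^2$ for $(0,1-2h)$. Put $\rho=8\lambda/\eps$, so that $\rho\leq h^{3/2}/8$ by \eqref{ineq-par-1}. Any non-zero $v_N\in\Ran Q_N$ is the end point of an orbit $v_k=\cT_kv_{k-1}$ with $v_k\in\Ran Q_k$. Since $Q_k\in\mathfrak{G}$,
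$$
\|v_k-\cR v_{k-1}\|\;=\;\|(\one-e^{-\lambda\cP_k})v_k\|\;\leq\;2\lambda\|v_k\|\;\leq\;\rho\,\|\Pp v_k\|\,.
$$
Projecting with $\Pp$ and with $\Pm$ gives
$$
\sqrt{1-h}\,\|\Pp v_{k-1}\|\leq(1+\rho)\|\Pp v_k\|\,,\qquad
\|\Pm v_k\|\leq\sqrt{1-2h}\,\|\Pm v_{k-1}\|+\rho\,\|\Pp v_k\|\,.
$$
As $(1-2h)/(1-h)\leq(1-h/2)^2$ and $\rho\leq h/4$, the ratios $r_k=\|\Pm v_k\|/\|\Pp v_k\|$ satisfy
$$
r_k\;\leq\;(1+\rho)(1-h/2)\,r_{k-1}+\rho\;\leq\;(1-h/4)\,r_{k-1}+\rho\,.
$$
With $r_0\leq 4/\eps\leq\lambda^{-1}$, \eqref{ineq-par-1} and \eqref{ineq-par-2}, it follows that
$$
r_N\;\leq\;\lambda^{-1}e^{-Nh/4}+4\rho/h\;\leq\;\lambda+\sqrt{h}/2\;\leq\;\sqrt{h}\,.
$$
Hence $\|\Pm v_N\|^2\leq h\|v_N\|^2$, and so $\|\cR v_N\|^2\geq(1-2h)(1-h)\|v_N\|^2\geq(1-3h)\|v_N\|^2$. Since $v_N$ was arbitrary, a frame $\Phi$ for $Q_N$ obeys $\Phi^*\cR^2\Phi\geq(1-3h)\one$. Now \eqref{ineq-basis} with $S=\cR\Phi$ gives
$$
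\sd(\cR\cdot Q_N)\;\leq\;\frac{\tr(\Phi^*\cR\Pa\cR\Phi)}{1-3h}\;\leq\;\frac{1-8h}{1-3h}\,\sd(Q_N)\;\leq\;(1-5h)\,\sd(Q_N)\,,
$$
as claimed.
\hfill$\square$

\end{document}
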